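# A short proof of the fast solver theorem for local rounding algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

A local rounding algorithm reads only a small, adaptively chosen part of the solution to a large convex relaxation. Guruswami and Sinop showed that an adequate partial solution can be found in time $[d\log(1/\varepsilon_0)]^{O(\ell)}$. Here $d$ bounds the number of coordinates read, $\ell$ is the number of adaptive stages, and $\varepsilon_0$ is a lower bound on the volume of the relaxation. This theorem underlies their $2^{O(r)}n^{O(1)}$ time implementations of algorithms based on $r$ rounds of the Lasserre hierarchy.

We give a short proof of the theorem. All stages share one list of cuts, and the analysis rests on a single invariant: when the search below a partial solution fails, that partial solution can no longer be completed by a small cube inside the polytope of cuts. No approximate separating hyperplane is passed between stages. The only tools are the standard ellipsoid method and linear programming.

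## 1 Introduction

The $r$-th level of the Lasserre hierarchy has $n^{\Theta(r)}$ variables, but many algorithms that round it inspect only $2^{O(r)}n^{O(1)}$ of them [GS11, BRS11]. It would suffice to compute just those. The difficulty is that their identity depends on the solution.

**Local rounding algorithms.** Such an algorithm reads a set of coordinates, uses their values to choose a larger set, and repeats this for $\ell$ stages. It cannot distinguish a true solution from a partial one that satisfies the constraints on every set it reads. The main theorem of Guruswami and Sinop [GS12, Theorem 19] finds such a partial solution.

**Theorem 1** (Informal; see Theorem 8). *Let $K\subseteq[0,1]^N$ be a convex relaxation of volume greater than $\varepsilon_0$. Suppose a local rounding algorithm reads at most $d$ coordinates in $\ell$ stages. A partial solution that it cannot distinguish from a point of $K$ can be found deterministically in time $[d\log(1/\varepsilon_0)]^{O(\ell)}$, independently of $N$. Under the Exponential Time Hypothesis (ETH), the exponent cannot be made $o(\ell)$.*

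Our proof also applies when the volume hypothesis is replaced by the hypothesis that $K$ contains a ball of radius $\varepsilon_0$. This form is convenient in applications, since even $[0,1/2]^N$ has volume $2^{-N}$.

**Earlier work.** The proof in [GS12] runs one ellipsoid search per stage, nested recursively, and we keep this structure. There, a failed search must return an approximate separating hyperplane on the coordinates of its caller. Constructing it takes inner parallel bodies, lemmas converting small volume into distance, a nearest-point problem solved by another ellipsoid run, and an analysis of near-optimal solutions to that problem. We know of no other proof of the general theorem, although some of its applications have been obtained by other methods [OT12, AHRS25].

Dual certificates can also be extracted from cutting-plane methods more directly [BT85, NOR10, DVZ22]. The closest such work is by Blanchard, Zhang and Jaillet [BZJ23]. They nest cutting-plane methods over fixed blocks of variables, and use a linear program to combine inner cuts into approximate outer ones. A proof along those lines must control the error and the bit length of the cuts as they pass through the stages.

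**Main technique: one shared polytope.** In our solver a failed search returns nothing. Every cut produced by the feasibility oracle goes into a global list, which defines an explicit polytope $P$. A partial solution is *extendable* if $P$ contains its product with a cube of side $\rho$ in all the remaining coordinates. Extendable points can be separated exactly by linear programming. Since a cube is a product of cubes, one value of $\rho$ serves every stage and no error accumulates. The price is that the list must be stored, so the space used is comparable to the running time.

Several ingredients are classical. Treating the cuts of an ellipsoid run as an explicit linear program goes back to [KP82, GLS93]. Separating from a projection by Farkas' lemma is the feasibility cut of Benders decomposition [Ben62, Bir85]. It is used for one stage of seed selection in [BRS11], and in a two-level search in [SP26]. Our contribution is the invariant of extendability with respect to a shared list.

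### 1.1 Organization

Section 2 describes the framework and the idea of the proof, and Section 3 states the two standard tools. Sections 4 and 5 contain the proof. Section 6 checks the hypothesis for the Lasserre hierarchy. Appendix A, which the main proof does not use, recovers a separation oracle with restricted support.

## 2 The framework and an overview of the proof

For $S\subseteq[N]$, let $x_S$ denote the restriction of $x$ to $S$. The space $\mathbb R^\emptyset$ consists of the empty vector.

**Formal framework.** We are given a convex set $K\subseteq[0,1]^N$ and convex sets $K_S\subseteq[0,1]^S$ such that $x_S\in K_S$ for every $x\in K$. We take $K_\emptyset=\mathbb R^\emptyset$. Access is through two deterministic procedures, which run in time polynomial in $n$ and the length of their input.

- $\mathsf{FEASIBLE}_S(y)$ takes a rational $y\in[0,1]^S$ and accepts if $y\in K_S$. Otherwise it returns a rational $c\in\mathbb R^S$ with $\|c\|_\infty=1$ and $\langle c,u\rangle\le\langle c,y\rangle$ for all $u\in K_S$.
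- $\mathsf{SEED}_S(y)$ takes a rational $y\in K_S$ and returns a set $S'\supseteq S$. Its size is at most $n$ if $S=\emptyset$, and at most $s|S|$ otherwise.

With $\ell\ge1$ stages, every set that arises has size at most $d:=s^\ell n$.

**Definition 2** (Consistent chain). *A consistent chain consists of sets $\emptyset=S(0)\subseteq\dots\subseteq S(\ell)$ and a vector $y\in\mathbb R^{S(\ell)}$ such that*
$$y_{S(i)}\in K_{S(i)}\quad(0\le i\le\ell),\qquad S(i+1)=\mathsf{SEED}_{S(i)}(y_{S(i)})\quad(0\le i<\ell).$$

A consistent chain is all that a local rounding algorithm sees, and our goal is to find one.

**Remark 1.** A nonempty initial set counts as one more stage. The framework in [GS12] is also phrased for general projection matrices $\Pi_S$, and this reduces to the coordinate case. Replace $S$ by the set of coordinates on which $\Pi_S$ is supported, which has size polynomial in the rank when vectors are written out within the stated time bounds. Then apply $\Pi_S$ before calling either procedure. Cuts remain valid because $\langle c,x\rangle=\langle c,\Pi_Sx\rangle$ for $c$ in the range of $\Pi_S$.

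### 2.1 Two obstacles

Fix values $y$ on $S$, let $S'=\mathsf{SEED}_S(y)$, and search by the ellipsoid method for values on $S'\setminus S$. Suppose that this search fails.

First, the cuts it has found involve coordinates outside $S$, and these change with $y$. The concern in [GS12, Section 2.2] is that tracking all such coordinates could amount to solving the full problem. However, each recursive call touches at most $d$ of them. We can afford to keep them all in a linear program, provided each ellipsoid search still has dimension at most $d$.

Second, failure does not show that $y$ has no extension. It shows only that the extensions contain no small cube. We therefore make the cube part of the definition of an extension.

## 3 Preliminaries

A *$\rho$-cube* in $\mathbb R^D$ is a set of the form $w+[0,\rho]^D$. We use the following two results.

**Theorem 3** (Ellipsoid method [GLS93, Theorem 3.2.1 and its proof]). *Let $m\le d$, and let $0<\rho\le 1/2$ be rational. There is a deterministic procedure $\mathsf{ELLIPSOID}$ that makes at most $T=O(d^2\log(d/\rho))$ queries $z_t\in\mathbb Q^m$ and receives an arbitrary answer $b_t\in\mathbb Q^m$ to each. When it stops, the set*
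$$\{z\in[0,1]^m:\ \langle b_t,z\rangle<\langle b_t,z_t\rangle\text{ for all }t\}$$
*contains no $\rho$-cube. Each query has $\mathrm{poly}(d,\log(1/\rho))$ bits, regardless of the answers. The running time is polynomial in $d$ and the encoding lengths of $\rho$ and the answers.*

This is the usual central-cut method with rounded iterates and volume threshold $\rho^m/2$. A zero answer ends the run at once. For $m=0$ there is a single query, and for $m=1$ the method is bisection.

**Theorem 4** (Linear programming and Farkas' lemma; see [Sch86]). *Given a rational system $Cw\le h$, one can find in polynomial time either a solution or a vector $\lambda\ge0$ with $\lambda^TC=0$ and $\lambda^Th<0$.*

## 4 Extendable points

Fix $0<\rho\le1/2$. Given a finite list of linear inequalities, let $P$ be the set of points of $[0,1]^N$ that satisfy them.

**Definition 5** (Extendable points). *For $S\subseteq[N]$, let*
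$$A_S=\{u\in\mathbb R^S:\ \{u\}\times Q\subseteq P\text{ for some }\rho\text{-cube }Q\subseteq\mathbb R^{[N]\setminus S}\}.$$

Clearly $A_S\subseteq[0,1]^S$, and $A_S$ can only shrink when the list grows. The set $A_\emptyset$ is nonempty exactly when $P$ contains a $\rho$-cube.

**Lemma 6.** *The sets $A_S$ have the following properties.*

1. *If $u\in A_S$ and $S\subseteq S'$, then $\{u\}\times Q\subseteq A_{S'}$ for some $\rho$-cube $Q\subseteq[0,1]^{S'\setminus S}$.*
2. *In time polynomial in the encoding lengths of $u$, $\rho$ and the list, one can decide whether $u\in A_S$. If $u\notin A_S$, one can find $c\in\mathbb Q^S$ with $\langle c,v\rangle<\langle c,u\rangle$ for all $v\in A_S$.*

*Proof.* For (1), write the cube witnessing $u\in A_S$ as $Q\times Q'$, with $Q$ on $S'\setminus S$ and $Q'$ on $[N]\setminus S'$. Then $Q'$ witnesses $(u,q)\in A_{S'}$ for every $q\in Q$.

For (2), ignore the coordinates that occur neither in $S$ nor in the list, since they range freely over $[0,1]$. Write the remaining constraints, including the bounds $0\le x_j\le1$, as $Bx_S+Cx'\le h$. The product of $\{u\}$ with the $\rho$-cube whose lowest corner is $w$ satisfies them exactly when
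$$Bu+Cw\le h',\qquad\text{where } h'_i=h_i-\rho\sum_j\max(C_{ij},0).$$
Apply Theorem 4 to this system in $w$. If it is infeasible, we get $\lambda\ge0$ with $\lambda^TC=0$ and $\lambda^Th'<\lambda^TBu$. Every $v\in A_S$ satisfies $\lambda^TBv\le\lambda^Th'$, so we may take $c=B^T\lambda$. ∎

The next lemma, a standard kind of estimate for centroids, will keep $A_\emptyset$ nonempty.

**Lemma 7.** *Suppose that $\operatorname{vol}K>\varepsilon_0$, or that $K$ contains a ball of radius $\varepsilon_0$. Then there is a point $x^*$ such that every inequality $\langle c,x\rangle\le\beta$ valid on $K$, with $\|c\|_\infty=1$, satisfies $\langle c,x^*\rangle\le\beta-\varepsilon_0/4$.*

*Proof.* In the second case take the center of the ball. In the first, let $X$ be uniform in $K$ and put $x^*=\mathbb EX$. Choose $j$ with $|c_j|=1$. Every line parallel to the $j$-th axis meets the slab $\{\beta-\varepsilon_0/2\le\langle c,x\rangle\le\beta\}$ in length $\varepsilon_0/2$. Hence the part of $K$ in the slab has volume at most $\varepsilon_0/2$. The nonnegative variable $\beta-\langle c,X\rangle$ therefore exceeds $\varepsilon_0/2$ with probability at least $1/2$, and its mean is at least $\varepsilon_0/4$. ∎

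## 5 The solver

Let $\rho$ be the largest power of two that is at most $\varepsilon_0/(4d+4)$. The solver starts with an empty list and calls $\mathsf{SEARCH}(0,\emptyset,\text{empty vector})$. If this call returns, the solver reports failure. The sets $P$ and $A_S$ always refer to the current list.

---

**Algorithm 1** $\mathsf{SEARCH}(i,S,y)$

**Input.** A stage $i\le\ell$, a set $S$, and a rational $y\in[0,1]^S$.

**Output.** Either halts the solver with a consistent chain, or returns with $y\notin A_S$.

**Procedure.**

1. If $\mathsf{FEASIBLE}_S(y)$ returns $c$, add $\langle c,x_S\rangle\le\langle c,y\rangle-\rho$ to the list and return.
2. If $i=\ell$, output $y$ and the sets of the currently active calls, and halt the solver.
3. Let $S'\leftarrow\mathsf{SEED}_S(y)$. Run $\mathsf{ELLIPSOID}$ in $\mathbb R^{S'\setminus S}$, handling each query $z$ as follows.
   - (a) If $(y,z)\in A_{S'}$, call $\mathsf{SEARCH}(i+1,S',(y,z))$.
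   - (b) By Lemma 6(2), find $(a,b)\in\mathbb Q^S\times\mathbb Q^{S'\setminus S}$ separating $(y,z)$ from $A_{S'}$. Answer $b$.
4. Return.

---

**Theorem 8** (Main theorem). *For $0<\varepsilon_0\le1/2$, the solver runs in time $[s^\ell n\log(1/\varepsilon_0)]^{O(\ell)}$. It either outputs a consistent chain or reports failure. If it reports failure, then $\operatorname{vol}K\le\varepsilon_0$ and $K$ contains no ball of radius $\varepsilon_0$.*

*Under ETH, even for $s=2$, no algorithm with the volume guarantee runs in time $n^{o(\ell)}$ for all $\varepsilon_0$. No algorithm with the ball guarantee runs in time $f(\ell)[n\log(1/\varepsilon_0)]^{o(\ell)}$, for any computable $f$.*

*Proof of Correctness.* If step 2 halts the solver, every active call has passed step 1, and each has obtained the next set from $\mathsf{SEED}$. So the output is a consistent chain.

We show by downward induction on $i$ that
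$$\text{whenever }\mathsf{SEARCH}(i,S,y)\text{ returns, } y\notin A_S.\tag{1}$$
If the call returns in step 1, then $y$ violates the new inequality, which involves only coordinates in $S$. This proves (1) for such calls, and in particular for $i=\ell$.

Otherwise the call runs step 3. By induction $(y,z)\notin A_{S'}$ after step 3(a), so step 3(b) is possible. Suppose that $y\in A_S$ when the call returns. By Lemma 6(1), at that moment $\{y\}\times Q\subseteq A_{S'}$ for some $\rho$-cube $Q\subseteq[0,1]^{S'\setminus S}$. Since $A_{S'}$ only shrinks, this inclusion held throughout the call. So for every query $z$, with separating vector $(a,b)$, and every $q\in Q$,
$$\langle a,y\rangle+\langle b,q\rangle<\langle a,y\rangle+\langle b,z\rangle.$$
Thus $Q$ survives every answer given to $\mathsf{ELLIPSOID}$, contradicting Theorem 3. This proves (1).

Now suppose that $\operatorname{vol}K>\varepsilon_0$ or that $K$ contains a ball of radius $\varepsilon_0$. Let $x^*$ be given by Lemma 7, and let $x\in x^*+[0,\rho]^N$. The lemma applied to the bounds $0\le x_j\le1$ gives $x\in[0,1]^N$. Each vector $c$ from step 1 has at most $d$ nonzero entries, so the lemma also gives
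$$\langle c,x_S\rangle\le\langle c,y\rangle-\varepsilon_0/4+d\rho\le\langle c,y\rangle-\rho.$$
Hence $P$ always contains the cube $x^*+[0,\rho]^N$, and $A_\emptyset$ is never empty. By (1), the initial call cannot return. ∎

*Proof of Running Time.* The recursion has depth $\ell$ and branching at most $T=O(d^2\log(d/\varepsilon_0))$. So there are $O(T^\ell)$ calls, each adding at most one inequality to the list.

Every argument $y$ is a concatenation of ellipsoid queries, and so has $\mathrm{poly}(d,\log(1/\varepsilon_0))$ bits. The same bound therefore holds for each listed inequality. The vectors found in step 3(b) are never stored in the list and do not affect the length of later queries.

Thus every linear program and every ellipsoid run takes time polynomial in $T^\ell d\log(1/\varepsilon_0)$, apart from recursive calls. The total is $[d\log(1/\varepsilon_0)]^{O(\ell)}$. ∎

*Proof of ETH Hardness.* As in [GS12], we reduce from $k$-Clique, which under ETH has no $f(k)n^{o(k)}$ time algorithm [CHKX06]. Given a graph on $[n]$, put $\ell=k$ and $\gamma=(2n)^{-k}$. Use a coordinate $x_\sigma$ for each sequence $\sigma$ of between $1$ and $k$ vertices, and set $x_\sigma=1$ for the empty sequence. Call a sequence a clique if its entries are distinct and pairwise adjacent. For each $\sigma$ of length less than $k$, impose
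$$\sum_{v:\ \sigma v\text{ is a clique}}x_{\sigma v}\ \ge\ x_\sigma-\gamma.\tag{2}$$
These constraints define $K\subseteq[0,1]^N$. The set $K_S$ imposes (2) whenever $S$ contains $\sigma$ (if nonempty) and all $n$ extensions $\sigma v$.

Let $\sigma_0$ be empty. Given $\sigma_i$, let $S(i+1)$ add the $n$ extensions of $\sigma_i$ to $S(i)$. Let $\sigma_{i+1}$ be an extension that is a clique with the largest value of $y$, or any extension if none is a clique. This defines $\mathsf{SEED}$, with $|S(i)|=in$ and $s=2$.

In a consistent chain, each $\sigma_i$ is a clique with $y_{\sigma_i}\ge(2n)^{-i}$. Indeed, if this holds for some $i<k$, then the sum in (2) for $\sigma_i$ is at least $(2n)^{-i}/2$ and has at most $n$ terms. So a consistent chain yields the $k$-clique $\sigma_k$.

Conversely, given a $k$-clique, the $0/1$ vector marking its prefixes satisfies every constraint with slack at least $\gamma$. Each constraint has at most $n+1$ variables, so $K$ contains a cube of side $\gamma/(n+1)$ at this corner of $[0,1]^N$. Hence $K$ contains a ball of radius $2^{-O(k\log n)}$ and has volume at least $2^{-n^{O(k)}}$. Either of the excluded algorithms, with $\varepsilon_0$ specified by its exponent, would therefore decide $k$-Clique in time $f(k)n^{o(k)}$ for some computable $f$. ∎

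**Remark 2.** Weak separation oracles need no further argument. If the inequality from $\mathsf{FEASIBLE}$ holds only up to an additive error $\rho$, replace $4d+4$ by $4d+8$ in the choice of $\rho$.

## 6 The Lasserre hierarchy

Consider a $0/1$ program in $n$ variables with multilinear constraints $p_1,\dots,p_M\ge0$, one of which bounds the objective. Let $W\ge1$ bound the sum of the absolute values of the coefficients of each $p_j$. Since $N$ does not enter Theorem 8, we may use a coordinate $x_I$ for every nonempty $I\subseteq[n]$, with $x_\emptyset=1$. For a multilinear polynomial $p$, define
$$L_p(x)=\Big[\sum_H p_H\,x_{I\cup J\cup H}\Big]_{I,J\subseteq[n]}.$$
Fix a numerical tolerance $0<\eta\le1$. Let $K$ consist of the $x\in[0,1]^N$ with $L_1(x)\succeq0$ and $L_{p_j}(x)\succeq-\eta\,\mathrm{Id}$ for all $j$. The set $K_S$ imposes the same conditions on the principal submatrices selected by the seeds, and $\mathsf{FEASIBLE}$ is a semidefiniteness test, as in [GS12, Section 6.2].

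**Proposition 9.** *If the $0/1$ program is feasible, then $K$ contains a ball of radius $\varepsilon_0=\eta/(2^{6n+1}W)$.*

*Proof.* Let $x^\circ$ be the moment vector of a solution, so that $L_1(x^\circ)$ and all the $L_{p_j}(x^\circ)$ are positive semidefinite. Let $\bar x_I=2^{-|I|}$ be the moments of the uniform distribution.

If a multilinear polynomial $q$ has coefficient vector $v$, Möbius inversion bounds each coefficient by $2^n\max|q|$, with the maximum taken over $\{0,1\}^n$. Therefore
$$v^TL_1(\bar x)v=\mathbb E\,q^2\ge2^{-n}\max q^2\ge2^{-4n}\|v\|_2^2.$$

Put $\theta=\eta/(2^{n+1}W)$, so that $\varepsilon_0=2^{-5n}\theta$. Let $x$ be within distance $\varepsilon_0$ of $(1-\theta)x^\circ+\theta\bar x$. Then $x\in[0,1]^N$ and $L_1(x)\succeq(2^{-4n}\theta-2^n\varepsilon_0)\,\mathrm{Id}=0$. Also $\|x-x^\circ\|_\infty\le2\theta$, so $L_{p_j}(x)\succeq-2^{n+1}W\theta\,\mathrm{Id}=-\eta\,\mathrm{Id}$. ∎

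Thus $\log(1/\varepsilon_0)=O(n+\log(W/\eta))$. At fixed accuracy, the seed procedures for graph partitioning in [GS12, Section 7] have $\ell=O(1)$ and $s=2^{O(r)}$, with $s=k^{O(r)}$ for Unique Games on $k$ labels. Theorem 8 then gives the running times $2^{O(r)}n^{O(1)}$ and $k^{O(r)}n^{O(1)}$. The approximation ratios come from the rounding analyses [GS11], which use the solver as a black box exactly as in [GS12]. We do not reprove those analyses.

## A Separation with restricted support

The technical tool behind the original proof is a separation oracle whose output lies in a prescribed subspace [GS12, Algorithm 1 and Theorem 18]. Our solver does not need it, but the same idea provides one.

**Proposition 10.** *Let $K\subseteq[0,1]^m$ be convex and contain a ball of known radius $r$. Suppose an oracle, given $y$ and $\delta>0$, either confirms that $y\in K$ or returns $c$ with $\|c\|_\infty=1$ and $\langle c,x-y\rangle\le\delta$ on $K$. Let $\Pi$ be a rational orthogonal projection, let $y_0$ be a rational point in its range, and let $0<\varepsilon<1$. In oracle-polynomial time one can find either*

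- *a point $y\in K$ with $\Pi y=y_0$, or*
- *a vector $c$ in the range of $\Pi$ with $\|c\|_\infty=1$ and $\langle c,x-y_0\rangle\le\varepsilon$ on $K$.*

*Proof.* Put $\theta=\varepsilon/m$ and $\rho=\theta r/(m+2)$, and run $\mathsf{ELLIPSOID}$ in $\mathbb R^m$. On query $z_t$, call the oracle at $y_t=y_0+(\mathrm{Id}-\Pi)z_t$ with $\delta=\rho$. Stop if it accepts. If it returns $c_t$, answer $b_t=(\mathrm{Id}-\Pi)c_t$, and note that $\|b_t\|_1\le m$. At the end, let
$$P=\{x\in[0,1]^m:\ \langle c_t,x-y_t\rangle\le-(m+1)\rho\text{ for all }t\}.$$

Suppose $x\in P$ and $\Pi x=y_0$. Then $\langle b_t,x-z_t\rangle=\langle c_t,x-y_t\rangle\le-(m+1)\rho$. So any $\rho$-cube in $[0,1]^m$ containing $x$ survives all the answers, contrary to Theorem 3. Hence the system $x\in P$, $\Pi x=y_0$ is infeasible. Theorem 4 then gives $c$ in the range of $\Pi$ with $\langle c,x\rangle<\langle c,y_0\rangle$ on $P$.

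Let $x^*$ be the center of the ball in $K$, and let $x\in K$. The point $x'=(1-\theta)x+\theta x^*$ is the center of a ball of radius $\theta r=(m+2)\rho$ in $K$, so $x'\in P$. In particular $c\ne0$, and we may scale it so that $\|c\|_\infty=1$. Then
$$\langle c,x-y_0\rangle<\langle c,x-x'\rangle=\theta\langle c,x-x^*\rangle\le\theta m=\varepsilon.\qquad∎$$

The ball hypothesis does not appear in [GS12, Algorithm 1], but some such hypothesis is necessary. Take $K=[0,1]\times[\alpha,\alpha+\tau]$ with $\alpha$ unknown, let $\Pi$ project onto the first coordinate, and let $y_0=(1/2,0)$ and $\varepsilon<1/2$. No valid $c$ exists, and finding a point of $K$ takes $\Omega(\log(1/\tau))$ queries.
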